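\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Failure of monotonicity for Dirac--Coulomb operators]{Failure of monotonicity for the Dirac--Coulomb ground state energy}
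\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esteban, Lewin and S\'er\'e conjectured that the lowest eigenvalue of the Dirac operator with a nuclear charge distribution $\mu$ of total mass at most one satisfies
\[
 \lambda_1(f_*\mu)\le\lambda_1(\mu)
\]
for every contraction $f$ of $\R^3$. We disprove this for every total mass in $(\sqrt3/2,1]$. The basic example has seven point nuclei, one of which is reflected in a plane towards the others. We treat the two components of the spinor as a coupled system and follow their inner product. A two-scale expansion of the eigenvalue contains the product of two quantities that change sign under reflections, and a high-frequency computation shows that neither vanishes identically. As a consequence, monotonicity also fails for strict contractions, and it cannot be restored by a H\"older error term.
\end{abstract}

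\maketitle

\section{Introduction}

\subsection{Problem and main result}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. On $\C^4=\C^2\oplus\C^2$ we use the matrices
\[
 \Sigma_j=\begin{pmatrix}\sigma_j&0\\0&\sigma_j\end{pmatrix},\qquad
 \Gamma=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
 \alpha_j=\Gamma\Sigma_j .
\]
Write $p=-i\nabla$, $D=\alpha\cdot p$, and $w_y(x)=|x-y|^{-1}$. For a finite measure $\mu\ge0$ on $\R^3$ whose atoms have mass less than one, put
\[
 V_\mu=\int w_y\,d\mu(y),\qquad H_\mu=D+\beta-V_\mu .
\]
This operator has a unique self-adjoint realization with domain in $H^{1/2}(\R^3;\C^4)$ \cite[Theorem~1]{ELS1}. Its ground state energy is
\begin{equation}\label{eq:minmax}
 \lambda_1(\mu)=\inf_{\phi\ne0}\ \sup_{\chi}\ \frac{\ip{\psi}{(D+\beta-V_\mu)\psi}}{\norm{\psi}_2^2},
 \qquad\psi=(\phi,\chi)\in H^{1/2}(\R^3;\C^4).
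\end{equation}
Whenever $\mu\ne0$ and $\lambda_1(\mu)>-1$, this is the lowest eigenvalue of $H_\mu$ in $(-1,1)$ \cite{ELS1}.

Esteban, Lewin and S\'er\'e \cite[Conjecture~3]{ELS3} conjectured that
\begin{equation}\label{eq:conj}
 \lambda_1(f_*\mu)\le\lambda_1(\mu)
\end{equation}
if $\mu(\R^3)\le1$ and $|f(x)-f(y)|\le|x-y|$ for all $x,y\in\R^3$. In words, bringing the nuclei closer together should never raise the energy of the electron.

For the Schr\"odinger operator $-\frac12\Delta-V_\mu$ this is a theorem of Lieb \cite{Lieb}, which followed work of Lieb and Simon \cite{LS} and of Hoffmann-Ostenhof \cite{HO}. For the Dirac operator, \eqref{eq:conj} holds when both $\mu$ and $f$ are radial, and numerical results for two nuclei support it \cite{ELS3}. The case of a constant map is the concentration conjecture $\lambda_1(\mu)\ge(1-\mu(\R^3)^2)^{1/2}$. It was raised for two nuclei by Klaus \cite{Klaus} and by Briet and Hogreve \cite{BH}, and in general in \cite{ELS1,ELS2}. Ammari and Qiu \cite{AQ} recently proved it for any finite number of point nuclei.

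We show that \eqref{eq:conj} is false in general. The contraction is the fold
\[
 F(x_1,x_2,x_3)=(x_1,x_2,|x_3|).
\]
Given points $y_1,\dots,y_6\in\R^3\setminus\{0\}$, small charges $\eps_1,\dots,\eps_6>0$, and $R>0$, set
\begin{equation}\label{eq:muR}
 \mu_R=(\nu-\eps_1-\eps_2-\eps_3)\delta_0+\sum_{i=1}^3\eps_i\delta_{Ry_i}+\sum_{i=4}^6\eps_i\delta_{y_i}.
\end{equation}

\begin{theorem}\label{thm}
Let $\sqrt3/2<\nu<1$, $\gamma=\sqrt{1-\nu^2}$, and $\theta>0$. There are points
\[
 y_1,y_2\in\{x_3=0\},\qquad y_3\in\{x_3<0\},\qquad y_4,y_5,y_6\in\{x_3>0\},
\]
charges $\eps_1,\dots,\eps_6\in(0,\theta)$, and a constant $\kappa>0$ such that $\mu_R(\R^3)<1$ and
\begin{equation}\label{eq:main}
 \lambda_1(F_*\mu_R)-\lambda_1(\mu_R)=\kappa R^{2\gamma}+o(R^{2\gamma})\qquad\text{as }R\downarrow0 .
\end{equation}
Both energies are eigenvalues in $(0,1)$. In particular, \eqref{eq:conj} fails for all small $R$.
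\end{theorem}

The fold moves only the nucleus at $Ry_3$. Its distances to three of the other nuclei are unchanged, and its distances to the remaining three decrease.

We do not decide \eqref{eq:conj} for total charge at most $\sqrt3/2$. The positions and charges in Theorem~\ref{thm} come from a nonvanishing argument and are not explicit.

\subsection{Consequences}
The example can be adjusted to any larger total charge and to a map that shortens all distances.

\begin{corollary}\label{cor:all}
For every $Z\in(\sqrt3/2,1]$ there are a measure $\mu\ge0$ of mass $Z$ and a map $f\colon\R^3\to\R^3$ with Lipschitz constant less than one such that $\lambda_1(f_*\mu)>\lambda_1(\mu)$.
\end{corollary}

Since $\gamma\to0$ as $\nu\to1$, no power of the displacement bounds the violation.

\begin{corollary}\label{cor:holder}
Let $s>0$ and $C>0$. There is a measure $\mu$ with seven atoms and mass less than one such that $F$ moves exactly one atom, by a distance $d\in(0,1)$, and
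\[
 \lambda_1(F_*\mu)>\lambda_1(\mu)+Cd^{\,s}.
\]
\end{corollary}

\subsection{The coupled system at a nucleus}
From now on $\nu\in(\sqrt3/2,1)$ is fixed, so that $0<\gamma<1/2$. Close to a nucleus the mass and the energy are of lower order, and $\psi=(\phi,\chi)$ is governed by the system
\begin{equation}\label{eq:coupled}
 \sigma\cdot p\,\phi=W\chi,\qquad \sigma\cdot p\,\chi=W\phi ,
\end{equation}
where $W$ is the potential. The sum and the difference of $\phi$ and $\chi$ solve separate equations. The imbalance between them is measured by
\begin{equation}\label{eq:inner}
 \ip{\psi}{\Gamma\psi}_{\C^4}=2\Re\ip{\phi}{\chi}_{\C^2}=\tfrac12\bigl(|\phi+\chi|^2-|\phi-\chi|^2\bigr),
\end{equation}
which changes sign under a reflection of $\R^3$.

Seo's work on the sharp Dirac--Sobolev inequality \cite{Seo} analyzes a nonlinear system of the same shape as \eqref{eq:coupled}. In dimension three that analysis isolates the inner product of the two spinors as the term of the wrong sign, and controls it by polarizing an identity for the twistor operator. Here a polarized twistor term shows that \eqref{eq:inner} can be made nonzero, and this quantity then produces the counterexample. No theorem of \cite{Seo} is needed as an input.

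The potential of \eqref{eq:muR} is $\nu w_0+R^{-1}A(\cdot/R)+B$, where
\begin{equation}\label{eq:AB}
 A=\sum_{i=1}^3\eps_i(w_{y_i}-w_0),\qquad B=\sum_{i=4}^6\eps_iw_{y_i}.
\end{equation}
We call $A$ the inner cluster and $B$ the outer cluster. They are \emph{small} if all charges are below a constant depending only on $\nu$ and on $|y_4|,|y_5|,|y_6|$. Let $\lambda_B$ be the ground state energy for the potential $\nu w_0+B$.

\begin{theorem}\label{thm:scales}
There are real numbers $c_0(A),c_1(A),\xi_0(B),\xi_1(B)$, defined for small clusters, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] As $R\downarrow0$,
\[
 \lambda_1(\mu_R)=\lambda_B-\bigl(c_0(A)\xi_0(B)+c_1(A)\xi_1(B)\bigr)R^{2\gamma}+o(R^{2\gamma}).
\]
\item[\textup{(ii)}] For $O\in\mathrm O(3)$ and $j\in\{0,1\}$,
\[
 c_j(A\circ O)=(\det O)^jc_j(A),\qquad \xi_j(B\circ O)=(\det O)^j\xi_j(B).
\]
\item[\textup{(iii)}] There are points $y_1,\dots,y_6$ such that $c_1(A)\ne0$ and $\xi_1(B)\ne0$ for some arbitrarily small positive charges.
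\end{enumerate}
\end{theorem}

The number $\xi_1(B)$ is the coefficient of $|x|^{2\gamma-2}$ in the integral of \eqref{eq:inner} over directions, evaluated on the ground state. Quantities of this kind occur in the physics of parity violation in chiral molecules \cite{HRS}. The power $R^{2\gamma}$ is familiar from the finite-size shift of atomic levels \cite{RB}.

\subsection{Why two clusters are needed}
The energy is unchanged when all nuclei are reflected at once. A quantity that is odd under reflections can therefore enter only together with a second one. In Theorem~\ref{thm:scales} the two factors belong to different length scales, and the fold reflects one cluster while fixing the other.

The fold also displaces the center of charge of the inner cluster by a distance of order $R$. This effect is of lower order than $R^{2\gamma}$ precisely when $\gamma<1/2$, which explains the threshold $\sqrt3/2$.

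A cluster lying in a plane through the origin is its own mirror image. Hence $c_1$ and $\xi_1$ begin at third order in the charges. The cubic terms are trilinear in the potential, and point charges generate all test functions by superposition. We may thus test these terms on three oscillating potentials whose frequencies add up to zero. The leading coefficient is local, and a single computation covers both clusters.

\section{Preliminaries}

Write $r=|x|$, $n=x/r$, and $\sigma_n=\sigma\cdot n$. Inner products are conjugate-linear in the first argument. Set
\[
 h=D-\nu w_0,\qquad H=h+\beta,\qquad X=H^{1/2}(\R^3;\C^4),\qquad \dot X=\dot H^{1/2}(\R^3;\C^4),
\]
and denote the dual spaces by $X'$ and $\dot X'$. With $\tau=(1-\gamma)/\nu=\nu/(1+\gamma)$, the spinors
\[
 \Phi_\eta=r^{\gamma-1}\bigl(\eta,\ i\tau\sigma_n\eta\bigr)\qquad(\eta\in\C^2)
\]
solve $h\Phi_\eta=0$ away from the origin. So do the spinors $\Gamma\Phi_\eta$, and $\ip{\Phi_\eta}{\Gamma\Phi_{\eta'}}_{\C^4}=0$ pointwise. Let
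\[
 \Z=\{\Phi_\eta+\Gamma\Phi_{\eta'}:\eta,\eta'\in\C^2\},\qquad
 \ip{\Phi}{\Phi'}_\Z=\int_{\Sph^2}\ip{\Phi}{\Phi'}_{\C^4}.
\]
Sums over $\eta$ always run through an orthonormal basis of $\C^2$.

We use the following known results. The inequalities of Kato and Hardy read
\begin{equation}\label{eq:KH}
 \int w_y|\psi|^2\,dx\le\frac\pi2\norm{\psi}_{\dot X}^2,\qquad \norm{w_y\psi}_2\le2\norm{\nabla\psi}_2 .
\end{equation}
For $m\in\{0,1\}$ one has \cite{Kato83,ELS2}
\begin{equation}\label{eq:norm}
 \norm{w_0^{1/2}(D+m\beta)^{-1}w_0^{1/2}}_{L^2\to L^2}=1 .
\end{equation}
The smallest point of the spectrum of $H$ in $(-1,1)$ is the isolated eigenvalue $\gamma$, with eigenspace $\{e^{-\nu r}\Phi_\eta:\eta\in\C^2\}$ \cite{Thaller,ELS0}. Finally, for $\mu\ne0$ the function $t\mapsto\lambda_1(t\mu)$ is continuous on $(0,1]$ and tends to $1$ as $t\downarrow0$ \cite[Section~2.2]{ELS2}.

Each $O\in\mathrm O(3)$ acts on spinors by a unitary operator $\U_O$, defined up to sign, which commutes with $D$ and $\beta$ and satisfies
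\begin{equation}\label{eq:sym}
 \U_OW\U_O^{-1}=W\circ O^{-1},\qquad \U_O\Gamma=(\det O)\,\Gamma\U_O
\end{equation}
for scalar functions $W$. In particular, $\U_{-I}\psi(x)=\beta\psi(-x)$.

Time reversal $\T\psi=\Sigma_2\overline\psi$ is antiunitary, has square $-1$, and commutes with $D$, $\beta$, $\Gamma$, and real potentials. A finite-dimensional $\T$-invariant space therefore has even dimension. It follows that a $\T$-invariant Hermitian form on such a space of dimension two is a real multiple of the inner product. We refer to these two facts as Kramers degeneracy.

\begin{lemma}\label{lem:pert}
The map $h\colon\dot X\to\dot X'$ is an isomorphism. Moreover, there are $\theta_0,C>0$ with the following property. If $\mu\ge0$ and $|\mu-\nu\delta_0|(\R^3)\le\theta_0$, then $\lambda_1(\mu)\in(0,1)$ is an eigenvalue of $H_\mu$ of multiplicity two. If $\mu'$ is a second such measure and $P'$ is the projection onto the ground states of $H_{\mu'}$, then every ground state $\Psi$ of $H_\mu$ satisfies
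\begin{equation}\label{eq:proj}
 \norm{P'\Psi-\Psi}_X\le C\norm{(V_{\mu'}-V_\mu)\Psi}_{X'} .
\end{equation}
\end{lemma}

\begin{proof}
Put $T_m=(D+m\beta)^{-1}$. By \eqref{eq:KH} and \eqref{eq:norm}, for $0\le t\le\nu$ the operator $D+m\beta-tw_0$ has the inverse
\[
 T_m+tT_mw_0^{1/2}\bigl(1-tw_0^{1/2}T_mw_0^{1/2}\bigr)^{-1}w_0^{1/2}T_m .
\]
This inverse is bounded uniformly in $t$, from $\dot X'$ to $\dot X$ if $m=0$ and from $X'$ to $X$ if $m=1$. The identity
\[
 (H-z)^{-1}=H^{-1}+zH^{-2}+z^2H^{-1}(H-z)^{-1}H^{-1}
\]
then shows that $H-z\colon X\to X'$ is invertible for every $z$ outside the spectrum of $H$.

Choose a circle $\mathcal C$ with center $\gamma$ and radius $\rho<\min\{\gamma,1-\gamma\}$ whose closed disk contains no other point of that spectrum. By \eqref{eq:KH}, the norm of $V_\mu-\nu w_0\colon X\to X'$ is at most $\pi\theta_0/2$. For small $\theta_0$, a Neumann series bounds $(H_\mu-z)^{-1}\colon X'\to X$ uniformly for $z\in\mathcal C\cup[0,\gamma-\rho]$. The Riesz projection for $\mathcal C$ is norm continuous along the segment from $\nu\delta_0$ to $\mu$, so it has rank two. By Kramers degeneracy, $\mathcal C$ encloses a single double eigenvalue, and this is the smallest positive eigenvalue of $H_\mu$.

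The same Neumann series shows that $H_{t\mu}$ is invertible for $0<t\le1$. Hence the continuous function $\lambda_1(t\mu)$ does not vanish and stays positive. Thus $\lambda_1(\mu)$ is the eigenvalue enclosed by $\mathcal C$. Finally, the resolvent identity gives
\[
 P'\Psi-\Psi=-\frac1{2\pi i}\oint_{\mathcal C}(H_{\mu'}-z)^{-1}(V_{\mu'}-V_\mu)\Psi\,\frac{dz}{\lambda_1(\mu)-z}.
\]
The resolvent bound keeps $\lambda_1(\mu)$ away from $\mathcal C$, and \eqref{eq:proj} follows.
\end{proof}

The next lemma describes the domain of $H$. Results of this type are well known (see \cite{ELS0} and the references there), and we include a proof of the form we need. We give $\Dom H$ the norm $\norm{H\psi}_2$.

\begin{lemma}\label{lem:dom}
Every $\psi\in\Dom H$ has a unique decomposition $\psi=\omega\psi+\psi^1$ with $\omega\psi\in\Z$ and $\psi^1\in\dot H^1(\R^3;\C^4)$, and
\[
 \norm{\omega\psi}_\Z+\norm{\nabla\psi^1}_2\le C\norm{H\psi}_2 .
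\]
The linear map $\omega$ commutes with $\U_O$ and $\T$, and it vanishes on $C_c^\infty(\R^3\setminus\{0\})$. For $\Phi\in\Z$ and $c>0$ we have $e^{-cr}\Phi\in\Dom H$ and $\omega(e^{-cr}\Phi)=\Phi$.
\end{lemma}

\begin{proof}
Let $J=-i\alpha\cdot n$ and $K=1+\Sigma\cdot(x\times p)$. On the sphere, $J^2=-1$, $JK=-KJ$, and the eigenvalues of $K$ are the nonzero integers. For $\psi=r^{-1}u(t,n)$ with $t=\log r$,
\[
 r^2h\psi=\bigl(J(\partial_t-K)-\nu\bigr)u,\qquad
 \bigl(J(z-K)-\nu\bigr)^{-1}=\frac{J(z-K)+\nu}{K^2-\nu^2-z^2}.
\]
Put $\gamma_k=\sqrt{k^2-\nu^2}$. Then $\gamma_1=\gamma<1/2$ and $\gamma_k>1$ for $k\ge2$, so $|\gamma_k^2-z^2|\ge c(k^2+|z|^2)$ on the line $\Re z=1/2$. Plancherel's theorem in $L^2(e^{-t}dt)$ now gives, for each $f\in L^2(\R^3)$, a spinor $\psi^1$ with
\[
 h\psi^1=f\ \text{ on }\R^3\setminus\{0\},\qquad \norm{\nabla\psi^1}_2+\norm{w_0\psi^1}_2\le C\norm{f}_2 .
\]

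Take $f=H\psi-\beta\psi$. The difference $\psi-\psi^1$ solves the homogeneous equation, which reads $\partial_tu=(K-\nu J)u$. On the space $\{K^2=k^2\}$ the traceless matrix $K-\nu J$ has square $\gamma_k^2$. The corresponding component of $\psi-\psi^1$ is therefore $r^{\gamma_k-1}v_k(n)+r^{-\gamma_k-1}v_k'(n)$. Since $w_0|\psi-\psi^1|^2$ is integrable near $0$, all $v_k'$ vanish. Since $w_0^2|\psi-\psi^1|^2$ is integrable near infinity, $v_k=0$ for $k\ge2$. The space $\{K^2=1\}$ has dimension eight, so the remaining solutions form a space of dimension four, which is $\Z$. Restriction to $\{1<r<2\}$ gives the bound on $\omega\psi$.

No nonzero element of $\Z$ has a square integrable gradient near $0$. This proves uniqueness, and with it the symmetry and vanishing statements. For the last assertion, note that $e^{-cr}\Phi\in X$, that $h(e^{-cr}\Phi)\in L^2$, and that $(e^{-cr}-1)\Phi\in\dot H^1$ because $2\gamma<1$.
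\end{proof}

For $y\ne0$ and $\Phi\in\Z$ we have $w_y\Phi\in L^2$, again because $2\gamma<1$. By Lemma~\ref{lem:dom} and \eqref{eq:KH}, the operator $w_y\colon\Dom H\to L^2$ is bounded, locally uniformly in $y\ne0$. For a small outer cluster, $H-B$ is therefore self-adjoint on $\Dom H\subset X$, so it is the realization in Lemma~\ref{lem:pert}. If $\Psi$ is a normalized ground state of $H-B$, we set
\begin{equation}\label{eq:xi}
 \xi_0(B)=\norm{\omega\Psi}_\Z^2,\qquad \xi_1(B)=\ip{\omega\Psi}{\Gamma\omega\Psi}_\Z .
\end{equation}
By Kramers degeneracy these numbers do not depend on $\Psi$. By \eqref{eq:sym} they transform as stated in Theorem~\ref{thm:scales}(ii).

\section{The two-scale expansion}

Put $a_y=w_y-w_0$. We have
\begin{equation}\label{eq:ay}
 |a_y|\le w_y+w_0,\qquad |a_y|\le|y|\,w_yw_0\le\tfrac12|y|\,(w_y^2+w_0^2).
\end{equation}
Since $0<2\gamma<1$, the integral $\int|a_y||\Phi|^2\,dx$ is finite for $\Phi\in\Z$, and it is locally bounded in $y\ne0$. By \eqref{eq:KH}, $a_y\Phi\in\dot X'$. For a small inner cluster, $h-A\colon\dot X\to\dot X'$ is invertible by Lemma~\ref{lem:pert}. We can thus define a Hermitian form on $\Z$ by
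\begin{equation}\label{eq:CA}
 C_A(\Phi,\Phi')=\ip{\Phi}{A\Phi'}+\ip{A\Phi}{(h-A)^{-1}A\Phi'} .
\end{equation}

\begin{lemma}\label{lem:form}
There are real numbers $c_0(A)$ and $c_1(A)$ such that
\[
 C_A(\Phi,\Phi')=c_0(A)\ip{\Phi}{\Phi'}_\Z+c_1(A)\ip{\Phi}{\Gamma\Phi'}_\Z ,
\]
and $c_j(A\circ O)=(\det O)^jc_j(A)$ for $O\in\mathrm O(3)$.
\end{lemma}

\begin{proof}
The matrix $\Gamma$ commutes with $h$ and $A$. Its two eigenspaces $\{\Phi_\eta\pm\Gamma\Phi_\eta:\eta\in\C^2\}$ in $\Z$ are therefore orthogonal for $C_A$. Each is two-dimensional and $\T$-invariant, so Kramers degeneracy gives the formula. The transformation rule follows from \eqref{eq:sym} and the identity $C_{A\circ O^{-1}}(\U_O\Phi,\U_O\Phi')=C_A(\Phi,\Phi')$.
\end{proof}

\begin{proposition}\label{prop:scales}
Let $A$ and $B$ be small, let $\Psi$ be a normalized ground state of $H-B$, and put $\Phi=\omega\Psi$. Then
\[
 \lim_{R\downarrow0}R^{-2\gamma}\bigl(\lambda_1(\mu_R)-\lambda_B\bigr)=-C_A(\Phi,\Phi).
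\]
\end{proposition}

\begin{proof}
Write $A_R=R^{-1}A(\cdot/R)$ and $\lambda_R=\lambda_1(\mu_R)$. The total variation of $\mu_R-\nu\delta_0$ is at most $2\sum_i\eps_i$, so Lemma~\ref{lem:pert} applies uniformly in $R$. Let $\Psi_R$ be the projection of $\Psi$ onto the ground states of $H-B-A_R$, and set
\[
 u_R(x)=R^{1-\gamma}\Psi(Rx),\qquad v_R(x)=R^{1-\gamma}(\Psi_R-\Psi)(Rx).
\]

Decompose $\Psi=\Phi+\Psi^1$ as in Lemma~\ref{lem:dom}. Since $\Phi$ is homogeneous of degree $\gamma-1$,
\[
 \norm{\nabla(u_R-\Phi)}_2^2=R^{1-2\gamma}\norm{\nabla\Psi^1}_2^2\longrightarrow0 .
\]
By \eqref{eq:ay} and Hardy's inequality,
\begin{equation}\label{eq:strong}
 |A|^{1/2}u_R\longrightarrow|A|^{1/2}\Phi\quad\text{in }L^2 .
\end{equation}
Consequently $\norm{|A_R|^{1/2}\Psi}_2=R^\gamma\norm{|A|^{1/2}u_R}_2=O(R^\gamma)$, and Kato's inequality gives $\norm{A_R\Psi}_{X'}=O(R^\gamma)$. By \eqref{eq:proj}, $\norm{\Psi_R-\Psi}_X=O(R^\gamma)$. Hence $\ip{\Psi}{\Psi_R}\to1$, and
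\[
 \norm{v_R}_{\dot X}=R^{-\gamma}\norm{\Psi_R-\Psi}_{\dot X}
\]
is bounded.

Subtracting the two eigenvalue equations and rescaling, we obtain
\[
 (h-A)v_R=Au_R+R\Bigl[\bigl(\lambda_R+B(R\,\cdot)-\beta\bigr)v_R+(\lambda_R-\lambda_B)u_R\Bigr].
\]
On each fixed ball the bracket is bounded in $L^2$ as $R\downarrow0$, because $B$ is bounded near the origin. Every weak limit $v\in\dot X$ of $v_R$ therefore solves $(h-A)v=A\Phi$. Thus $v_R$ converges weakly in $\dot X$ to $v=(h-A)^{-1}A\Phi$, and $|A|^{1/2}v_R$ converges weakly in $L^2$ to $|A|^{1/2}v$.

Pairing the equation for $\Psi_R$ with $\Psi$ gives
\[
 (\lambda_R-\lambda_B)\ip{\Psi}{\Psi_R}=-\ip{\Psi}{A_R\Psi_R}=-R^{2\gamma}\ip{u_R}{A(u_R+v_R)} .
\]
By \eqref{eq:strong}, the last pairing tends to $\ip{\Phi}{A(\Phi+v)}=C_A(\Phi,\Phi)$.
\end{proof}

\section{The cubic term}

In this section $m\in\{0,1\}$. The value $m=0$ will serve for the inner cluster and $m=1$ for the outer one. Set
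\[
 L=h+m(\beta-\gamma),\qquad g(r)=r^{\gamma-1}e^{-m\nu r},\qquad \Psi_\eta=\bigl(g\eta,\ i\tau g\sigma_n\eta\bigr),
\]
so that $L\Psi_\eta=0$ away from the origin. If $m=0$, let $G=h^{-1}\colon\dot X'\to\dot X$. If $m=1$, let $P$ be the projection onto the ground states of $H$, and let $G=(H-\gamma)^{-1}(1-P)\colon L^2\to\Dom H$ be the reduced resolvent. In both cases $G$ maps $L^2$ functions with support in a fixed ball continuously into $L^2_{\mathrm{loc}}$.

An \emph{odd solution} is a family
\begin{equation}\label{eq:odd}
 \Theta_\eta=\bigl(ia(r)\sigma_n\eta,\ b(r)\eta\bigr)\qquad(\eta\in\C^2),
\end{equation}
with $a,b$ real and not both identically zero, such that $L\Theta_\eta=0$ on $\R^3\setminus\{0\}$. This equation is equivalent to
\begin{equation}\label{eq:ode}
 a'=-\frac{2a}r+\Bigl(m(1+\gamma)+\frac\nu r\Bigr)b,\qquad b'=\Bigl(m(1-\gamma)-\frac\nu r\Bigr)a .
\end{equation}
Given an odd solution and $W_1,W_2,W_3\in C_c^\infty(\R^3\setminus\{0\};\C)$, define
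\begin{equation}\label{eq:M}
 \M(W_1,W_2,W_3)=\sum_{\pi}\sum_\eta\ip{\Theta_\eta}{W_{\pi(1)}GW_{\pi(2)}GW_{\pi(3)}\Psi_\eta},
\end{equation}
where $\pi$ runs through the permutations of $\{1,2,3\}$. We evaluate this form by the usual expansion of geometric optics.

\begin{lemma}\label{lem:wkb}
Let $k\in\R^3\setminus\{0\}$, $Q=\alpha\cdot k/|k|^2$, and $f\in C_c^\infty(\R^3\setminus\{0\};\C^4)$. For every $N\ge1$, as $|s|\to\infty$,
\[
 G(e^{isk\cdot x}f)=e^{isk\cdot x}\sum_{j=0}^{N-1}s^{-j-1}(-QL)^jQf+O(|s|^{-N}),
\]
with the error measured in $\dot X$ if $m=0$ and in $\Dom H$ if $m=1$.
\end{lemma}

\begin{proof}
Denote the main term by $f_s$. Since $e^{-isk\cdot x}Le^{isk\cdot x}=sQ^{-1}+L$, the sum telescopes:
\[
 Lf_s=e^{isk\cdot x}\bigl(f+s^{-N}L(-QL)^{N-1}Qf\bigr).
\]
Now apply $G$. If $m=0$, then $GLf_s=f_s$, and $L^{3/2}\subset\dot X'$ controls the error. If $m=1$, then $GLf_s=f_s-Pf_s$. The term $Pf_s$ decays faster than any power of $|s|$, because the ground states are smooth on the support of $f$.
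\end{proof}

Let $e_1,e_2,e_3$ be the standard basis, and choose
\[
 k_1=e_1,\qquad k_2=e_2,\qquad k_3=-e_1-e_2 .
\]

\begin{proposition}\label{prop:cubic}
For every odd solution there are a real function $\zeta\in C_c^\infty(\R^3\setminus\{0\})$ and a real number $\Lambda\ne0$ such that the potentials $W_j=\zeta e^{isk_j\cdot x}$ satisfy
\[
 \M(W_1,W_2,W_3)=i\Lambda s^{-3}+O(s^{-4})\qquad\text{as }s\to\infty .
\]
\end{proposition}

\begin{proof}
Put $q_j=k_j/|k_j|^2$ and $Q_j=\alpha\cdot q_j$. We leave out the index $\eta$ and the sum over it. Consider the term of \eqref{eq:M} in which $W_l$ acts first and $W_j$ acts last. The first resolvent meets the frequency $k_l$. The second meets $-k_j$, since the three frequencies add up to zero. By Lemma~\ref{lem:wkb} with $N=4$, this term equals
\[
 \bigl\langle\Theta,\ \zeta\bigl(-s^{-1}Q_j-s^{-2}Q_jLQ_j\bigr)\zeta\bigl(s^{-1}Q_l-s^{-2}Q_lLQ_l\bigr)\zeta\Psi\bigr\rangle+O(s^{-4}).
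\]
We must sum this over all ordered pairs $j\ne l$.

The sum over $\eta$ is a trace of $2\times2$ matrices. Since $\sigma_n$, $\sigma_i$, and $\sigma_n\sigma_i\sigma_n$ are traceless, we have pointwise
\begin{equation}\label{eq:traces}
 \sum_\eta\ip{\Theta_\eta}{Y\Psi_\eta}_{\C^4}=0\qquad\text{for }Y\in\{I,\ \alpha_i,\ \beta\alpha_i\}.
\end{equation}
The matrix $Q_jQ_l+Q_lQ_j$ is scalar, so the coefficient of $s^{-2}$ vanishes. After exchanging $j$ and $l$ in one of the two products, the coefficient of $s^{-3}$ is
\begin{equation}\label{eq:coef}
 \sum_{j\ne l}\Bigl(\ip{\Theta}{\zeta^2Q_jQ_lLQ_l\,\zeta\Psi}-\ip{\Theta}{\zeta Q_lLQ_lQ_j\,\zeta^2\Psi}\Bigr).
\end{equation}
We have $Q_l^2=|q_l|^2$ and $Q_l\beta Q_l=-|q_l|^2\beta$. The zeroth-order part of $L$ therefore contributes only combinations of $\alpha_i$ and $\beta\alpha_i$, and it drops out by \eqref{eq:traces}.

For the part $D=\sum_i\alpha_ip_i$, put $M_i=\sum_{j\ne l}Q_jQ_l\alpha_iQ_l$. Using
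\[
 Q_l\alpha_iQ_l=\alpha\cdot\bigl(2(q_l)_i\,q_l-|q_l|^2e_i\bigr),\qquad
 (\alpha\cdot u)(\alpha\cdot v)=u\cdot v+i\Sigma\cdot(u\times v),
\]
we find $M_i=t_i+\sqrt{-1}\,\Sigma\cdot N_i$ with real numbers $t_i$ and real vectors
\begin{equation}\label{eq:N}
 N_i=\sum_{j\ne l}q_j\times\bigl(2(q_l)_i\,q_l-|q_l|^2e_i\bigr).
\end{equation}
By the product rule, \eqref{eq:coef} equals
\[
 \sum_i\int\Bigl(\zeta^3\ip{\Theta}{(M_i-M_i^*)p_i\Psi}_{\C^4}
 +(p_i\zeta^3)\bigl\langle\Theta,\bigl(\tfrac13M_i-\tfrac23M_i^*\bigr)\Psi\bigr\rangle_{\C^4}\Bigr)dx .
\]
The scalars $t_i$ cancel in the first term and drop out of the second by \eqref{eq:traces}. Integrating the second term by parts, we obtain
\begin{equation}\label{eq:NS}
 \sqrt{-1}\int\zeta^3\sum_{i,k}(N_i)_k\,S_{ki}\,dx,\qquad
 S_{ki}=\sum_\eta\Bigl(\ip{\Theta_\eta}{\Sigma_kp_i\Psi_\eta}_{\C^4}+\ip{p_i\Theta_\eta}{\Sigma_k\Psi_\eta}_{\C^4}\Bigr).
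\end{equation}

By Lemma~\ref{lem:stress} below, $S=S_\parallel\,n\otimes n+S_\perp(I-n\otimes n)$ is real and symmetric. The terms $q_j\times e_i$ in \eqref{eq:N} form an antisymmetric matrix, so they do not contribute. With $q=q_1+q_2+q_3=\frac12(e_1+e_2)$, we have
\[
 q\times q_1=-\tfrac12e_3,\qquad q\times q_2=\tfrac12e_3,\qquad q\times q_3=0 .
\]
Therefore
\[
 \sum_{i,k}(N_i)_k\,S_{ki}=2\sum_{l=1}^3(q\times q_l)\cdot Sq_l=e_3\cdot S(e_2-e_1)=(S_\parallel-S_\perp)\,n_3(n_2-n_1).
\]
This proves the expansion with
\[
 \Lambda=\int\zeta^3\,(S_\parallel-S_\perp)\,n_3(n_2-n_1)\,dx .
\]
By Lemma~\ref{lem:stress}, the radial function $S_\parallel-S_\perp$ is not identically zero. Choosing $\zeta\ge0$ nonzero and supported in a small ball on which $(S_\parallel-S_\perp)\,n_3(n_2-n_1)$ has a strict sign gives $\Lambda\ne0$.
\end{proof}

It remains to compute the tensor in \eqref{eq:NS}.

\begin{lemma}\label{lem:stress}
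For every odd solution, $S=S_\parallel\,n\otimes n+S_\perp(I-n\otimes n)$ with real radial functions $S_\parallel$ and $S_\perp$. The difference $S_\parallel-S_\perp$ does not vanish identically.
\end{lemma}

\begin{proof}
Taking traces in the definition of $S$ gives
\[
 S_{ki}=2\Bigl(g\,\partial_i(an_k)+\tau b\,\partial_i(gn_k)-(ag'+\tau b'g)\,n_in_k\Bigr).
\]
This has the stated form, with
\[
 S_\parallel=2\bigl(g(a-\tau b)'-g'(a-\tau b)\bigr),\qquad S_\perp=\frac{2g}r(a+\tau b).
\]
We insert \eqref{eq:ode} and $g'/g=(\gamma-1)/r-m\nu$, and use $\nu\tau=1-\gamma$ and $\nu=(1+\gamma)\tau$. The result is
\[
 S_\parallel=4\gamma g\Bigl(\frac{\tau b-a}r+m(\tau a+b)\Bigr),
\]
and hence
\[
 S_\parallel-S_\perp=-\frac{2g}r\Bigl(\bigl(1+2\gamma-2\gamma m\tau r\bigr)a+\bigl((1-2\gamma)\tau-2\gamma mr\bigr)b\Bigr).
\]

Suppose that this vanishes identically. For small $r$ we then have $a=\varrho b$, where $\varrho$ is a rational function, regular at $0$, with
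\[
 \varrho(0)=-\frac{1-2\gamma}{1+2\gamma}\,\tau<0 .
\]
A nontrivial solution of \eqref{eq:ode} has no zeros, so $b\ne0$ for small $r$. Then \eqref{eq:ode} gives
\[
 r\varrho'=\nu(1+\varrho^2)-2\varrho+mr\bigl(1+\gamma-(1-\gamma)\varrho^2\bigr).
\]
As $r\downarrow0$, the left side tends to zero and the right side to a positive number. This is a contradiction.
\end{proof}

\begin{remark}
Only the symmetric trace-free part of $S$ enters $\Lambda$. This part is obtained from \eqref{eq:NS} by replacing $p_i$ with the twistor operator $p_i-\frac13\Sigma_i(\Sigma\cdot p)$ and symmetrizing in $i$ and $k$. The operator that measures the defect in \cite{Seo} thus generates the inner product \eqref{eq:inner} here.
\end{remark}

\section{Chiral clusters}

We now pass from oscillating potentials to point charges, and then prove the results of the introduction. If $W\in C_c^\infty(\R^3\setminus\{0\})$ and $\varrho_W=-\Delta W/(4\pi)$, then $\int\varrho_W=0$ and
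\begin{equation}\label{eq:super}
 W=\int w_y\,\varrho_W(y)\,dy=\int a_y\,\varrho_W(y)\,dy .
\end{equation}
Recall also that a nonzero convergent power series in three real variables is nonzero at points with positive coordinates arbitrarily close to the origin.

\begin{proposition}\label{prop:in}
There are points $y_1,y_2,y_3\ne0$ such that $c_1(A)\ne0$ for some arbitrarily small $\eps_1,\eps_2,\eps_3>0$.
\end{proposition}

\begin{proof}
Take $m=0$. Then $\Psi_\eta=\Phi_\eta$, and $\Theta_\eta=\Gamma\Phi_\eta$ is an odd solution. By Lemma~\ref{lem:form} and the Neumann series for \eqref{eq:CA},
\[
 c_1(A)\sum_\eta\norm{\Phi_\eta}_\Z^2=\sum_\eta C_A(\Theta_\eta,\Phi_\eta)=\sum_{j\ge0}\sum_\eta\ip{\Theta_\eta}{A(GA)^j\Phi_\eta}.
\]
For fixed positions, this is a convergent power series in $(\eps_1,\eps_2,\eps_3)$. The coefficient of $\eps_1\eps_2\eps_3$ is $\M(a_{y_1},a_{y_2},a_{y_3})$, where \eqref{eq:M} extends to these potentials by \eqref{eq:KH} and \eqref{eq:ay}.

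Suppose that this coefficient vanishes for all $y_1,y_2,y_3\ne0$. With two arguments fixed, $\M$ is a finite sum of integrals $\int W\ip{u}{v}_{\C^4}\,dx$ in the third, where $u,v\in\dot X+\Z$. The integrals $\int|a_y||u||v|\,dx$ are locally bounded in $y\ne0$. We may therefore apply \eqref{eq:super} and Fubini's theorem in one argument at a time. It follows that $\M$ vanishes on all triples in $C_c^\infty(\R^3\setminus\{0\};\C)$, contrary to Proposition~\ref{prop:cubic}.
\end{proof}

\begin{proposition}\label{prop:out}
There are points $y_4,y_5,y_6\ne0$ such that $\xi_1(B)\ne0$ for some arbitrarily small $\eps_4,\eps_5,\eps_6>0$.
\end{proposition}

\begin{proof}
Take $m=1$, so that $\Psi_\eta=e^{-\nu r}\Phi_\eta$ and $\omega\Psi_\eta=\Phi_\eta$.

\emph{Step~1: An odd solution.} The map $\omega G\colon L^2\to\Z$ is bounded, so there is a unique $\Theta_\eta\in L^2$ with
\begin{equation}\label{eq:Theta}
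 \ip{\Theta_\eta}{f}=\ip{\Gamma\Phi_\eta}{\omega Gf}_\Z\qquad(f\in L^2).
\end{equation}
For $\psi\in\Dom H$ we have $GL\psi=\psi-P\psi$, and $\omega P\psi$ is orthogonal to $\Gamma\Phi_\eta$. Hence
\[
 \ip{\Theta_\eta}{L\psi}=\ip{\Gamma\Phi_\eta}{\omega\psi}_\Z .
\]
Taking $\psi\in C_c^\infty(\R^3\setminus\{0\})$ shows that $L\Theta_\eta=0$ away from the origin. Taking $\psi=e^{-r}\Gamma\Phi_\eta$ shows that $\Theta_\eta\ne0$ for $\eta\ne0$.

The map $\omega G$ commutes with $\U_O$ and $\T$, so the linear map $\eta\mapsto\Theta_\eta$ has the same symmetries as $\eta\mapsto\Gamma\Phi_\eta$. By rotation covariance, its upper and lower components have the form $(u(r)+v(r)\sigma_n)\eta$. The relation $\U_{-I}\Theta_\eta=-\Theta_\eta$ reduces this to \eqref{eq:odd}. The relation $\T\Theta_\eta=\Theta_{\sigma_2\overline\eta}$ makes $a$ and $b$ real. Thus $\Theta$ is an odd solution.

\emph{Step~2: Expansion of the ground state.} For a small outer cluster, let $\Psi_\eta(B)$ be the ground state of $H-B$ with $P\Psi_\eta(B)=\Psi_\eta$. For fixed positions it is a real analytic function of $(\eps_4,\eps_5,\eps_6)$ with values in $\Dom H$. Indeed, $B$ is $H$-bounded, so the Riesz projection is analytic \cite[Chapter~VII]{Kato}. By \eqref{eq:xi},
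\[
 \Xi(B):=\sum_\eta\ip{\omega\Psi_\eta(B)}{\Gamma\omega\Psi_\eta(B)}_\Z=\xi_1(B)\sum_\eta\norm{\Psi_\eta(B)}_2^2 .
\]
It suffices to find positions for which the coefficient of $\eps_4\eps_5\eps_6$ in $\Xi(B)$ is nonzero.

Dropping the index $\eta$, we have
\[
 \Psi(B)=\Psi+G(B+\lambda_B-\gamma)\Psi(B),\qquad (\lambda_B-\gamma)\norm{\Psi}_2^2=-\ip{\Psi}{B\Psi(B)} .
\]
Since $G\Psi=0$, the homogeneous parts of $\Psi(B)$ are $\Psi^{(0)}=\Psi$ and
\begin{equation}\label{eq:RS}
\begin{aligned}
 \Psi^{(1)}&=GB\Psi,\qquad \Psi^{(2)}=GBGB\Psi+\ell_1G^2B\Psi,\\
 \Psi^{(3)}&=GBGBGB\Psi+\ell_1\bigl(GBG^2B\Psi+G\Psi^{(2)}\bigr)+\ell_2G^2B\Psi,
\end{aligned}
\end{equation}
where $\ell_1=-\ip{\Psi}{B\Psi}/\norm{\Psi}_2^2$ and $\ell_2=-\ip{\Psi}{BGB\Psi}/\norm{\Psi}_2^2$. The cubic part of $\Xi$ is
\[
 \Xi_3(B)=\sum_\eta\sum_{j+l=3}\ip{\omega\Psi_\eta^{(j)}}{\Gamma\omega\Psi_\eta^{(l)}}_\Z .
\]
These formulas make sense for every real potential that maps $\Dom H$ boundedly into $L^2$. Let $\Xi_3(W_1,W_2,W_3)$ be the coefficient of $t_1t_2t_3$ in $\Xi_3(t_1W_1+t_2W_2+t_3W_3)$, and extend it to complex potentials by trilinearity.

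\emph{Step~3: The leading term.} By \eqref{eq:Theta}, the two pairings of $\Psi^{(0)}$ with $GBGBGB\Psi$ contribute
\[
 2\Re\sum_\eta\ip{\Theta_\eta}{BGBGB\Psi_\eta}
\]
to $\Xi_3(B)$. The sum is real, because $\T$ commutes with $BGBGB$ and replaces the basis vectors $\eta$ by $\sigma_2\overline\eta$. The contribution to the trilinear form is therefore $2\M(W_1,W_2,W_3)$.

By \eqref{eq:RS}, every other term contains one of the factors
\[
 \ip{\Psi}{W\Psi},\qquad \omega GW\Psi,\qquad \omega G^2W\Psi,
\]
where $W$ is one of the $W_j$ or its complex conjugate. Take the $W_j$ from Proposition~\ref{prop:cubic}. The first factor is $O(s^{-4})$ by integration by parts. The other two are $O(s^{-4})$ by Lemma~\ref{lem:wkb}, applied once or twice, because $\omega$ vanishes on $C_c^\infty(\R^3\setminus\{0\})$. All remaining factors are bounded, since $\norm{W_j}_\infty$ does not depend on $s$. Hence
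\[
 \Xi_3(W_1,W_2,W_3)=2i\Lambda s^{-3}+O(s^{-4}),
\]
which is nonzero for large $s$.

With two arguments fixed, the trilinear form is a finite sum of integrals $\int W\ip{u}{v}_{\C^4}\,dx$ and $\int W\ip{v}{u}_{\C^4}\,dx$, where $u\in L^2$ and $v\in\Dom H$. The norm $\norm{w_yv}_2$ is locally bounded in $y\ne0$. As in the preceding proof, \eqref{eq:super} and Fubini's theorem give points $y_4,y_5,y_6\ne0$ with $\Xi_3(w_{y_4},w_{y_5},w_{y_6})\ne0$. This number is the coefficient of $\eps_4\eps_5\eps_6$ in $\Xi(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Part (i) follows from Proposition~\ref{prop:scales}, Lemma~\ref{lem:form}, and \eqref{eq:xi}. Part (ii) was shown in Lemma~\ref{lem:form} and after \eqref{eq:xi}. Part (iii) consists of Propositions~\ref{prop:in} and~\ref{prop:out}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Theorem~\ref{thm:scales}(iii), choose small clusters with $c_1(A)\ne0$, $\xi_1(B)\ne0$, and all charges below $\min\{\theta,(1-\nu)/3\}$. Then $\mu_R(\R^3)<1$. If $y_1,y_2,y_3$ lay in a plane through the origin, the reflection in that plane would fix $A$, and part (ii) would give $c_1(A)=0$. So these points are linearly independent, and the same holds for $y_4,y_5,y_6$.

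Rotating either cluster does not change its coefficients. Rotate the inner cluster so that $y_1,y_2\in\{x_3=0\}$ and $y_3\in\{x_3<0\}$. Three linearly independent vectors lie in an open half-space, so we can rotate the outer cluster into $\{x_3>0\}$. If necessary, reflect the outer cluster in the plane $\{x_1=0\}$. This keeps it in $\{x_3>0\}$ and reverses the sign of $\xi_1(B)$. We may thus assume that
\[
 \kappa:=2c_1(A)\xi_1(B)>0 .
\]

Let $O$ be the reflection in $\{x_3=0\}$. The measure $F_*\mu_R$ again has the form \eqref{eq:muR}, with the same outer cluster $B$ and with inner cluster $A\circ O$. Since $c_0(A\circ O)=c_0(A)$ and $c_1(A\circ O)=-c_1(A)$, subtracting the two expansions in Theorem~\ref{thm:scales}(i) gives \eqref{eq:main}. Both energies are eigenvalues in $(0,1)$ by Lemma~\ref{lem:pert}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Choose $\nu\in(\sqrt3/2,Z)$ and $\theta<(Z-\nu)/3$. Theorem~\ref{thm} gives a measure $\mu_R$ of mass less than $Z$ with $\lambda_1(F_*\mu_R)>\lambda_1(\mu_R)$. Let $\mu$ be the sum of $\mu_R$ and a uniform charge of mass $Z-\mu_R(\R^3)$ on the ball with center $2\rho e_3$ and radius $\rho$. The fold fixes this ball, and the added potential is at most $3/(2\rho)$. By \eqref{eq:minmax}, each of the two energies changes by at most that amount. For large $\rho$ we therefore have $\lambda_1(F_*\mu)>\lambda_1(\mu)$.

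Now let $f=tF$ with $0<t<1$. A dilation transforms $H_{f_*\mu}$ into $t^{-1}(D+t\beta-V_{F_*\mu})$. By \eqref{eq:minmax},
\[
 |t\lambda_1(f_*\mu)-\lambda_1(F_*\mu)|\le1-t ,
\]
so $\lambda_1(f_*\mu)>\lambda_1(\mu)$ for $t$ close to $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Choose $\nu$ so close to $1$ that $2\gamma<s$, and take $\mu=\mu_R$ from Theorem~\ref{thm}. The fold moves one atom by $d=2R|y_3\cdot e_3|$. By \eqref{eq:main}, the energy increases by more than $Cd^{\,s}$ when $R$ is small.
\end{proof}

\end{document}
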